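\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Traces of Thin Semigroups by Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain and Kontorovich proved that the traces of a continued fraction
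semigroup have exponent of distribution $1/3-\eta$, provided that the dimension
$\delta$ of the alphabet is close enough to $1$. Their proof combines
expansion, bilinear forms, and an additive energy bound derived from
decoupling. We give a short proof whose two inputs are the character table of
$\SL_2(\F_p)$ and an elementary count of Sarnak--Xue type. It yields every
exponent below $\delta/2$ as soon as $\delta>31/32$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of
Bourgain and Kontorovich \cite{BK18} on the distribution of traces of thin
semigroups in arithmetic progressions. The argument also gives an explicit
dimension threshold and a larger exponent; see \S\ref{sec:statements}.

\subsection{Low-Lying Geodesics and Traces}

Fix an \emph{alphabet}, meaning a finite set $\cA$ of positive integers. Write
$\delta_\cA$ for the Hausdorff dimension of
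\[
\fC_\cA=\{[0;a_1,a_2,\dots]\ :\ a_j\in\cA\text{ for all }j\}.
\]
Let $\Gamma_\cA\subset\SL_2(\Z)$ be the semigroup of products of an even number
of the matrices
\[
g_a=\mat a110,\qquad a\in\cA,
\]
and let $\cT_\cA=\{\tr\gamma:\gamma\in\Gamma_\cA\}$.

An element of $\Gamma_\cA$ of trace $t>2$ determines a closed geodesic on the
modular surface. This geodesic is defined over $\mathbb Q(\sqrt{t^2-4})$ and
stays in a compact set depending only on $\cA$. McMullen's Arithmetic Chaos
Conjecture \cite{McM09,McM12} predicts that, for a suitable $\cA$, every real
quadratic field carries many such geodesics. Bourgain and Kontorovich recast
this as a local-global conjecture for $\cT_\cA$, and as a step towards it they
studied how $\cT_\cA$ is distributed among the multiples of $q$. Roughly,
$\cT_\cA$ has \emph{exponent of distribution} $\alpha$ if the traces up to $N$
are divisible by $q$ with the expected frequency, on average over square-free
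$q<N^\alpha$. The exact definition is recalled in \S\ref{sec:level}.

\subsection{Statements of the Main Theorems}\label{sec:statements}

The result to be reproved is the following.

\begin{thm}[Bourgain--Kontorovich \cite{BK18}]\label{thm:BK}
For each small $\eta>0$ one can effectively compute a number $\delta_0<1$ such
that $\cT_\cA$ has exponent of distribution $\frac13-\eta$ whenever
$\delta_\cA>\delta_0$.
\end{thm}

We obtain it from a stronger statement.

\begin{thm}\label{thm:main}
Suppose that $\{1,2\}\subset\cA$ and $\delta_\cA>4/5$. Then $\cT_\cA$ has
exponent of distribution $\alpha$ for every $0<\alpha<\delta_\cA/2$.
\end{thm}

The first hypothesis is automatic for large alphabets.

\begin{lem}\label{lem:12}
If $\delta_\cA>31/32$, then $\{1,2\}\subset\cA$.
\end{lem}

Since $31/64>1/3$, these two statements give Theorem~\ref{thm:BK} with
$\delta_0=31/32$, whatever the value of $\eta$. They also give the exponent
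$\frac12-\eta$ with $\delta_0=\max(31/32,\,1-2\eta)$.

\begin{rmk}
Our sifting sequence has the same local densities as the one in \cite{BK18}. It
counts, each with weight one, a set of $\gg N^{2\delta_\cA-\vep}$ elements of
$\Gamma_\cA$ of norm at most $N$. As in \cite{BK18}, this set is a product set
inside the ball, and nothing is claimed for the whole ball.
\end{rmk}

The proof in \cite{BK18} treats small moduli by the expansion theorem of
Bourgain, Gamburd and Sarnak \cite{BGS11}, in the form worked out in
\cite{BK17}. It treats large moduli by a bilinear form estimate. That estimate
rests on a bound for additive energy in $\SL_2(\Z)$, which in turn rests on
decoupling \cite{BD15,Oh16}. We use none of these results, and we do not
reprove the energy bound. The only counting we need is the following.

\begin{thm}\label{thm:count}
Let $d\ge2$ be an integer and let $X\ge d$. The number of pairs
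$\gamma\ne\gamma'$ in $\SL_2(\Z)$ with $\|\gamma\|,\|\gamma'\|\le X$ and
$\gamma\equiv\gamma'\pmod d$ is $O_\vep(X^{4+\vep}/d^3)$.
\end{thm}

This is in essence due to Sarnak and Xue \cite{SX91}; see also \cite{Gam02}. We
include a complete proof, which needs only the divisor bound and Pick's
formula.

\subsection{Organization}

Section~\ref{sec:ingredients} contains the definitions, an outline with credits
to earlier work, and the facts about characters. The sifting sequence is built
in \S\ref{sec:setup}, and its main term is computed in \S\ref{sec:mainterm}. In
\S\ref{sec:error} we bound the error term and so prove Theorem~\ref{thm:main}.
Theorem~\ref{thm:count} and Lemma~\ref{lem:12}, which do not depend on that
argument, are proved in \S\ref{sec:count} and \S\ref{sec:12}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean operator norm and $\|\cdot\|_\HS$ for
the Hilbert--Schmidt norm. The letter $p$ denotes a prime, and $\nu(q)$ is the
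number of primes dividing $q$. The number $\vep>0$ is arbitrarily small and may
change from line to line. We use freely that $C^{\nu(q)}\ll q^\vep$ for fixed
$C$. Implied constants may depend on $\vep$, on $\cA$, on $\alpha$, and on the
data $s,\theta,S,\Lambda$ fixed in \S\ref{sec:construct}. They never depend on
$N$ or on a modulus.

\section{Levels of Distribution and Ingredients}\label{sec:ingredients}

\subsection{Levels of Distribution}\label{sec:level}

We follow \cite[\S2.1]{BK18}. The definition there begins by dividing $\cT_\cA$
by its greatest common divisor. For us this divisor is $1$, because
$\tr(g_1g_1)=3$ and $\tr(g_1g_2)=4$.

For large $N$, let $\fA=\{a_N(n)\}$ be a nonzero, nonnegative sequence
supported on $\cT_\cA\cap[1,N]$. For square-free $q$, put
\[
|\fA|=\sum_n a_N(n),\qquad
|\fA_q|=\sum_{q\mid n}a_N(n)=\beta(q)|\fA|+r(q).
\]
The set $\cT_\cA$ has \emph{exponent of distribution} $\alpha$ if $\fA$ and a
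multiplicative function $\beta$ can be chosen so that
\begin{equation}\label{eq:linear}
\prod_{w\le p<z}(1-\beta(p))^{-1}\ll\frac{\log z}{\log w}\qquad(2\le w<z)
\end{equation}
and, for every $K\ge1$,
\begin{equation}\label{eq:level}
\sum_{\substack{q<N^\alpha\\ q\text{ square-free}}}|r(q)|
\ll_K\frac{|\fA|}{(\log N)^K}.
\end{equation}

\subsection{The Main Ideas}

This subsection is only an outline, and nothing later depends on it.

We count the traces in $S^k$, where $S$ is a fixed large subset of
$\Gamma_\cA$. The condition $q\mid\tr\gamma$ is invariant under conjugation, so
it can be expanded in the characters of $\SL_2(\Z/q\Z)$. No coefficient in this
expansion is much larger than that of the trivial character. Hence, up to
divisor factors, the relative error is bounded by sums
$\sum_\pi|\tr(\pi(S)^k)|$. Here $\pi$ runs over the representations of a given
conductor $d\mid q$, and $\pi(S)$ is the average of $\pi$ over $S$.

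Given $d$, cut the product $S^k$ into blocks $S^\ell$, each having slightly
more than $d^2$ elements. These elements are mostly distinct modulo $d$, by
Theorem~\ref{thm:count}. The group has order about $d^3$ and each $\pi$ has
dimension about $d$, so Plancherel's formula gives
$\sum_\pi\|\pi(S)^\ell\|_\HS^2\le d^{-2\kappa}$ for some $\kappa>0$. Two blocks
are enough to bound a trace by Hilbert--Schmidt norms, and each block saves
$d^{\kappa}$. There are $\gg\log N/\log d$ blocks, so the total saving is a
power of $N$ for small and large $d$ alike. A block has norm about
$d^{1/\delta_\cA}$, and so two blocks fit when $d$ is somewhat smaller than
$N^{\delta_\cA/2}$.

\begin{rmk}
It is shown in \cite[\S2.2]{BK18} that the standard procedure would reach only
$\delta_\cA/3$, even with a Ramanujan-type bound. That procedure adds the
absolute values of the errors over about $q^2$ residue classes of trace zero.
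The character expansion retains the cancellation between these classes.
\end{rmk}

Several of these ideas are borrowed. Playing a lattice point count against the
least dimension of a representation is the method of Sarnak and Xue
\cite{SX91}. Gamburd \cite{Gam02} carried it to thin groups with $\delta>5/6$,
and Calder\'on and Magee \cite{CM23} to Schottky groups with $\delta>4/5$, the
threshold that also appears here. Sieving along a random walk occurs in
\cite{BGS10}, and in Kowalski's large sieve \cite{Kow08}, which is organized by
primitive representations. Moshchevitin and Shkredov \cite{MS20} apply
Plancherel's formula and the same dimension bound to products of continued
fraction matrices modulo a prime. The use of a product set as the sifting set
is taken from \cite{BK18}. What we add is the observation that, for the trace,
the sum controlled by Plancherel's formula already bounds the whole error term,
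once the block length is adapted to the conductor.

\subsection{Characters}\label{sec:characters}

Put $G_q=\SL_2(\Z/q\Z)$.

\begin{lem}\label{lem:table}
Let $\pi$ be an irreducible representation of $G_p$, with character $\chi_\pi$.
\begin{enumerate}
\item[(i)] If $\pi$ is nontrivial, then $\dim\pi\ge p/3$.
\item[(ii)] If $g\in G_p$ has trace zero, then $|\chi_\pi(g)|\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G_2$ is the symmetric group on three letters. Its degrees are
$1,1,2$, so both claims hold for $p=2$. For odd $p$ we read two facts from the
classical character table of $\SL_2(\F_p)$; see \cite[\S38]{Dor71} or
\cite[\S5.2]{FH91}. First, each nontrivial irreducible character has degree
$p$, $p\pm1$ or $(p\pm1)/2$. This gives (i). Second, at an element with two
distinct eigenvalues in $\F_{p^2}$, the value of each irreducible character is
zero, a root of unity, or a sum of two roots of unity. This gives (ii), since
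an element of trace zero has the separable characteristic polynomial $x^2+1$.
\end{proof}

For square-free $d$ we have $G_d=\prod_{p\mid d}G_p$. Let $\cP_d$ be the set of
irreducible unitary representations $\bigotimes_{p\mid d}\pi_p$ of $G_d$, up to
equivalence, in which every $\pi_p$ is nontrivial. In particular $\cP_1$
consists of the trivial representation. By Lemma~\ref{lem:table}(i),
\begin{equation}\label{eq:dim}
\dim\pi\ge d/3^{\nu(d)}\qquad(\pi\in\cP_d).
\end{equation}

We view these as representations of $\SL_2(\Z)$, which maps onto $G_d$. For a
finite nonempty set $E\subset\SL_2(\Z)$, put
\[
\pi(E)=\frac1{|E|}\sum_{\gamma\in E}\pi(\gamma),
\]
so that $\|\pi(E)\|\le1$. Plancherel's formula, applied to the image in $G_d$
of the uniform probability measure on $E$, reads
\[
\sum_{\pi\in\widehat G_d}\dim\pi\,\|\pi(E)\|_\HS^2
=|G_d|\,\frac{\#\{(\gamma,\gamma')\in E\times E:\gamma\equiv\gamma'\ (d)\}}{|E|^2}.
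\]
Keeping only the terms in $\cP_d$, and using \eqref{eq:dim} and
$|G_d|\le d^3$, we get
\begin{equation}\label{eq:planch}
\sum_{\pi\in\cP_d}\|\pi(E)\|_\HS^2
\le3^{\nu(d)}d^2\,
\frac{\#\{(\gamma,\gamma')\in E\times E:\gamma\equiv\gamma'\ (d)\}}{|E|^2}.
\end{equation}

\section{The Sifting Set and Initial Manipulations}\label{sec:setup}

\subsection{Construction of $\fA$}\label{sec:construct}

We recall some basic facts on continued fractions \cite{Khi64}. For a word
$w=(a_1,\dots,a_n)$ of positive integers, let $u_j/v_j=[0;a_1,\dots,a_j]$ be
its convergents. Then
\[
g_w:=g_{a_1}\cdots g_{a_n}=\mat{v_n}{v_{n-1}}{u_n}{u_{n-1}},\qquad
2^{(n-1)/2}\le v_n\le\|g_w\|\le2v_n .
\]
The irrationals in $(0,1)$ whose expansion begins with $w$ are those in the
interval $I_w$ with endpoints $u_n/v_n$ and $(u_n+u_{n-1})/(v_n+v_{n-1})$. Its
length is
\begin{equation}\label{eq:length}
|I_w|=\frac1{v_n(v_n+v_{n-1})}\le\frac4{\|g_w\|^2}.
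\end{equation}
The matrix $g_w$ determines $I_w$, so distinct words of the same length have
distinct matrices. Also $\|g_a\|\le a+1$.

Now let $\cA$ and $\alpha$ be as in Theorem~\ref{thm:main}. Fix any $s$ with
$\max(4/5,\,2\alpha)<s<\delta_\cA$. Since $4(1-s)<s$ and $2\alpha<s$, we can
fix $\theta$ slightly larger than $1/s$ so that
\begin{equation}\label{eq:theta}
s\theta>1,\qquad 4(1-s)\theta<1,\qquad 2\alpha\theta<1.
\end{equation}
Note that $\theta>1$.

\begin{lem}\label{lem:S}
There are a number $\Lambda\ge2$ and a finite set $S\subset\Gamma_\cA$ with the
following properties.
\begin{enumerate}
\item[(i)] Every $\gamma\in S$ has $\|\gamma\|\le\Lambda$, and
$|S|\ge\Lambda^{2s}$.
\item[(ii)] For each $j\ge1$, the set
$S^j=\{\gamma_1\cdots\gamma_j:\gamma_i\in S\}$ has exactly $|S|^j$ elements.
Hence $\pi(S^j)=\pi(S)^j$.
\item[(iii)] If $d>1$ is square-free and $\pi\in\cP_d$, then $\|\pi(S)\|<1$.
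\end{enumerate}
\end{lem}

\begin{proof}
Choose $s<s'<\delta_\cA$. The intervals $I_w$ with $w\in\cA^n$ cover $\fC_\cA$,
and their lengths tend to zero uniformly as $n\to\infty$. By \eqref{eq:length}
and the definition of Hausdorff dimension,
\[
\sum_{w\in\cA^n}\|g_w\|^{-2s'}\ge1
\]
for all large $n$. Here $\log\|g_w\|\asymp n$, so the norms lie in $O(n)$
dyadic ranges. Thus for some $T$ with $\log T\asymp n$, the set
\[
S_0=\{g_w:w\in\cA^n,\ T/2<\|g_w\|\le T\}
\]
has $\gg T^{2s'}/\log T$ elements. Fix an even $n$ so large that
$|S_0|\ge(9T)^{2s}$, and put
\[
\Lambda=9T,\qquad S_1=\{g_ag_b:a,b\in\{1,2\}\},\qquad S=S_1S_0.
\]
Then (i) holds. So does (ii), because all elements of $S$ come from words of
the same length $n+2$.

For (iii), note that $g_ag_b=R^aL^b$, where
$R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Therefore
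\[
\pi(S)=\pi(R)\cdot\frac{I+\pi(R)}2\cdot\frac{I+\pi(L)}2\cdot\pi(L)\,\pi(S_0).
\]
Suppose that $\|\pi(S)\|=1$. Then the product of the two middle factors
preserves the length of some vector $v\ne0$. For a unitary operator $U$ we have
$|(v+Uv)/2|<|v|$ unless $Uv=v$. It follows first that $\pi(L)v=v$, and then
that $\pi(R)v=v$. But $R$ and $L$ generate $\SL_2(\Z)$, and the nontrivial
irreducible representation $\pi$ has no nonzero invariant vector.
\end{proof}

For large $N$, let $k$ be the largest integer with $2\Lambda^k\le N$, so that
$k\asymp\log N$. Define
\[
a_N(n)=\#\{\gamma\in S^k:\tr\gamma=n\}.
\]
For $\gamma\in S^k$ we have $1\le\tr\gamma\le2\|\gamma\|\le N$. Hence $\fA$ is
supported on $\cT_\cA\cap[1,N]$, and $|\fA|=|S|^k\gg N^{2s}$.

\subsection{Initial Manipulation}

Let $\beta(p)$ be the proportion of elements of $G_p$ that have trace zero, and
extend $\beta$ multiplicatively to square-free integers. The indicator function
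of these elements is a class function, so
\[
\mathbf 1_{\{\tr g=0\}}=\sum_{\pi\in\widehat G_p}c(\pi)\chi_\pi(g),\qquad
c(\pi)=\frac1{|G_p|}\sum_{\substack{g\in G_p\\ \tr g=0}}\overline{\chi_\pi(g)}.
\]
The trivial character has coefficient $\beta(p)$. By Lemma~\ref{lem:table}(ii),
every coefficient satisfies $|c(\pi)|\le2\beta(p)$.

Let $q$ be square-free, and multiply these expansions over $p\mid q$. For
$\gamma\in\SL_2(\Z)$ this gives
\[
\mathbf 1_{\{q\mid\tr\gamma\}}
=\beta(q)+\sum_{\substack{d\mid q\\ d>1}}\ \sum_{\pi\in\cP_d}c_q(\pi)\chi_\pi(\gamma),
\qquad |c_q(\pi)|\le2^{\nu(d)}\beta(q).
\]
By Lemma~\ref{lem:S}(ii), the average of $\chi_\pi$ over $S^k$ is
$\tr(\pi(S)^k)$. Summing over $\gamma\in S^k$, we find that
$|\fA_q|=\beta(q)|\fA|+r(q)$ with
\begin{equation}\label{eq:r}
|r(q)|\le\beta(q)|\fA|\sum_{\substack{d\mid q\\ d>1}}2^{\nu(d)}\cE(d),
\qquad\text{where}\quad
\cE(d):=\sum_{\pi\in\cP_d}\bigl|\tr(\pi(S)^k)\bigr|.
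\end{equation}

\section{Main Term Analysis}\label{sec:mainterm}

An element of $G_p$ of trace zero has the form
$\left(\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right)$ with
$yz=-(1+x^2)$. Given $x$, there are $p-1$ choices of $(y,z)$ if $1+x^2\ne0$,
and $2p-1$ choices otherwise. The second case occurs for $1+\chi_4(p)$ values
of $x$, where $\chi_4$ is the nontrivial Dirichlet character modulo $4$. So
there are $p^2+\chi_4(p)p$ such elements, out of $p(p^2-1)$, and
\[
\beta(p)=\frac{p+\chi_4(p)}{p^2-1}.
\]
This is the local density found in \cite[\S4]{BK18}. It satisfies $\beta(p)<1$,
$\beta(p)\le2/p$, and $\beta(p)=1/p+O(1/p^2)$. Condition \eqref{eq:linear}
therefore follows from Mertens' theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:error}

\subsection{Bounding $\cE(d)$}

\begin{prop}\label{prop:E}
There is a constant $c>0$ such that $\cE(d)\ll N^{-c}$ for all square-free $d$
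with $1<d\le N^\alpha$.
\end{prop}

\begin{proof}
Let $\ell\ge1$ be the least integer with $\Lambda^\ell\ge d^\theta$, and put
$X=\Lambda^\ell$. Thus
\[
d\le d^\theta\le X<\Lambda d^\theta,\qquad \ell\ll\log d.
\]
By Lemma~\ref{lem:S}, the set $S^\ell$ has at least $X^{2s}$ elements, all of
norm at most $X$. Apply \eqref{eq:planch} with $E=S^\ell$. There are $|E|$
pairs with $\gamma=\gamma'$, and the other pairs are bounded by
Theorem~\ref{thm:count}. Hence
\[
\sum_{\pi\in\cP_d}\|\pi(S)^\ell\|_\HS^2
\ll d^{2+\vep}\left(\frac1{X^{2s}}+\frac{X^{4-4s}}{d^3}\right)
\ll d^{\vep}\left(d^{\,2-2s\theta}+d^{\,4(1-s)\theta-1}\right).
\]
Both exponents in the last bracket are negative, by \eqref{eq:theta}. So there
are $\kappa>0$ and $d_0$, independent of $N$, such that
\begin{equation}\label{eq:block}
\sum_{\pi\in\cP_d}\|\pi(S)^\ell\|_\HS^2\le d^{-2\kappa}\qquad(d>d_0).
\end{equation}

Suppose first that $d>d_0$, and put $m=\lfloor k/\ell\rfloor$. Since
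$2\alpha\theta<1$, for large $N$ we have
$2\Lambda^{2\ell}<2\Lambda^2N^{2\alpha\theta}\le N$. Thus $k\ge2\ell$, which
gives
\[
m\ge2\qquad\text{and}\qquad m\ge\frac k{2\ell}\gg\frac{\log N}{\log d}.
\]
Write $B_\pi=\pi(S)^\ell$. By the Cauchy--Schwarz inequality for the trace, the
submultiplicativity of $\|\cdot\|_\HS$, and the bound $\|\pi(S)\|\le1$,
\[
\bigl|\tr(\pi(S)^k)\bigr|
\le\|B_\pi\|_\HS\,\bigl\|B_\pi^{m-1}\pi(S)^{k-m\ell}\bigr\|_\HS
\le\|B_\pi\|_\HS^m .
\]
Summing over $\pi$, and using $m\ge2$ and \eqref{eq:block}, we obtain
\[
\cE(d)\le\Bigl(\sum_{\pi\in\cP_d}\|B_\pi\|_\HS^2\Bigr)^{m/2}
\le d^{-\kappa m}\le N^{-c}
\]
for some fixed $c>0$.

The moduli $1<d\le d_0$ involve only finitely many representations $\pi$. Each
of them satisfies $|\tr(\pi(S)^k)|\le\dim\pi\cdot\|\pi(S)\|^k$, and
$\|\pi(S)\|<1$ by Lemma~\ref{lem:S}(iii). As $k\gg\log N$, the required bound
holds for these $d$ too, after decreasing $c$.
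\end{proof}

\subsection{Completion of the Proof}

Insert Proposition~\ref{prop:E} into \eqref{eq:r}. For every square-free
$q\le N^\alpha$ we get
\[
|r(q)|\ll3^{\nu(q)}\beta(q)\,|\fA|\,N^{-c}
\le\frac{6^{\nu(q)}}q\,|\fA|\,N^{-c}.
\]
The sum over these $q$ is $\ll|\fA|N^{-c/2}$, which implies \eqref{eq:level}.
Condition \eqref{eq:linear} was checked in \S\ref{sec:mainterm}, so
Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

We sort the pairs according to $h=\gamma^{-1}\gamma'$. The first lemma counts
the possible $h$, by the argument of Sarnak and Xue. The second counts the
pairs belonging to one $h$. It is a discrete version of the estimate for the
intersection of two hyperbolic balls that is used in \cite{SX91,Gam02}.

\begin{lem}\label{lem:h}
For $T\ge1$, the number of $h\in\SL_2(\Z)$ with $h\ne I$, $h\equiv I\pmod d$
and $\|h\|\le T$ is $\ll T^\vep(T/d+T^2/d^3)$.
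\end{lem}

\begin{proof}
Write
$h=I+d\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$, so
that $|x_i|\le U:=2T/d$. Since $h\ne I$, we may assume that $U\ge1$. The
equation $\det h=1$ says that
\[
x_1+x_4=-d\,(x_1x_4-x_2x_3).
\]
In particular $d\mid x_1+x_4$, which leaves $O(U(1+U/d))$ choices for
$(x_1,x_4)$. Each choice determines
\[
d^2x_2x_3=(1+dx_1)(1+dx_4)-1.
\]
If this number is nonzero, the divisor bound leaves $O(T^\vep)$ choices for
$(x_2,x_3)$. It is zero only if the diagonal entries of $h$ are both $1$ or
both $-1$, and there are $O(U)$ such matrices.
\end{proof}

\begin{lem}\label{lem:gamma}
For $h\in\SL_2(\Z)$, the number of $\gamma\in\SL_2(\Z)$ with $\|\gamma\|\le X$
and $\|\gamma h\|\le X$ is $\ll X^2/\|h\|$.
\end{lem}

\begin{proof}
Both rows of such a $\gamma$ lie in the convex set of row vectors
\[
K=\{v\in\R^2:|v|\le X,\ |vh|\le X\}.
\]
Choose a unit column vector $f$ with $|hf|=\|h\|$. Every $v\in K$ satisfies
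$|v(hf)|\le X$, so $K$ lies in a strip of width $2X/\|h\|$. It also lies in a
disc of radius $X$. Hence its area is at most $4X^2/\|h\|$.

We may assume that at least one $\gamma$ exists. Then $K$ contains the origin
and two linearly independent lattice points. The convex hull of $K\cap\Z^2$ is
therefore a lattice polygon of some area $\Delta\ge1/2$, and Pick's formula
gives
\[
|K\cap\Z^2|\le2\Delta+2\le6\Delta\le24X^2/\|h\|.
\]
Finally, suppose we are given a longest row $v$ of $\gamma$, together with its
position. The equation $\det\gamma=1$ determines the other row up to an integer
multiple of $v$. That row has length at most $|v|$, so there are at most three
possibilities for it. The number of $\gamma$ is thus at most $6|K\cap\Z^2|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For a pair counted in the theorem, $h=\gamma^{-1}\gamma'$ satisfies $h\ne I$
and $h\equiv I\pmod d$. Since $\|\gamma^{-1}\|=\|\gamma\|$, it also satisfies
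$1\le\|h\|\le X^2$. Divide the $h$ into ranges $T/2<\|h\|\le T$, where $T$ runs
over the powers of two in $[1,2X^2]$. By the two lemmas, the number of pairs is
\[
\ll\sum_T\frac{X^2}T\cdot T^\vep\left(\frac Td+\frac{T^2}{d^3}\right)
\ll X^{2+\vep}\left(\frac1d+\frac{X^2}{d^3}\right)
\ll\frac{X^{4+\vep}}{d^3}.
\]
The last step uses $X\ge d$.
\end{proof}

\section{Proof of Lemma~\ref{lem:12}}\label{sec:12}

The qualitative fact is well known, and a routine covering argument gives the
constant. Suppose that $\cA$ omits $1$ or $2$. Let $w$ be a word of length
$n\ge1$, and put $x=v_{n-1}/v_n\in[0,1]$. By \eqref{eq:length}, appending a
letter $a$ to $w$ multiplies the length of the interval by
\[
\rho_a:=\frac{|I_{wa}|}{|I_w|}=\frac{1+x}{(a+x)(a+1+x)}\le\frac2{(a+1)^2}.
\]
We have $\sum_{a\ge1}\rho_a=1$, while $\rho_1\ge1/3$ and $\rho_2\ge1/6$. Thus
\[
\sum_{a\in\cA}\rho_a\le\frac56,\qquad
\sum_{a\in\cA}\rho_a^{3/4}\le2^{3/4}\bigl(\zeta(3/2)-1\bigr)<3.
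\]
Since $\frac{31}{32}=\frac78+\frac18\cdot\frac34$, H\"older's inequality gives
\[
\sum_{a\in\cA}\rho_a^{31/32}\le(5/6)^{7/8}\,3^{1/8}<1.
\]
It follows that $\sum_{w\in\cA^n}|I_w|^{31/32}$ decreases with $n$. These
intervals cover $\fC_\cA$ and their lengths tend to zero, so
$\delta_\cA\le31/32$. \qed

\end{document}
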